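\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\stage}[2]{#1\langle #2\rangle}

\title{Counting triangles in graphs without suspensions of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The suspension $\widehat T$ of a graph $T$ is the join of $T$ with one vertex. Dou and Peng recently found the asymptotic maximum number of triangles in a $\widehat T$-free graph when $T$ is a path, settling a conjecture of Mubayi and Mukherjee. We prove a counterpart for all trees. For every $k\ge4$, an $n$-vertex graph with more than
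\[
  \frac{k-2}{16}\,n^2+C_kn
\]
triangles has a vertex whose neighborhood contains every tree on $k$ vertices. The leading constant is optimal for every even $k$, and we obtain $\ex(n,K_3,\widehat T)=\frac{k-2}{16}n^2+O(n)$ for every $k$-vertex tree whose color classes have equal size. The main tool is a rooted strengthening of the Erd\H{o}s--S\'os theorem, which we prove using exterior algebra.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Tur\'an-type problems ask how dense a graph can be if it is \emph{$F$-free}, that is, if it has no subgraph isomorphic to $F$. The classical problem measures density by the number of edges. The \emph{generalized Tur\'an number} $\ex(n,K_3,F)$ counts triangles instead: it is the largest number of triangles among $F$-free graphs of order $n$. We refer to Alon and Shikhelman \cite{AS} and to the survey of Gerbner and Palmer \cite{GP} for the general theory.

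Let $\widehat T$ denote the \emph{suspension} of a graph $T$, the join of $T$ with a single vertex. Forbidding $\widehat T$ amounts to forbidding $T$ in every neighborhood, and the edges inside neighborhoods are exactly what the triangles count. Mubayi and Mukherjee \cite{MM} studied $\ex(n,K_3,\widehat T)$ for bipartite $T$. For the path $P_k$ on $k\ge4$ vertices they conjectured that
\begin{equation}\label{eq:path}
  \ex(n,K_3,\widehat P_k)=\left\lfloor\frac{k-2}{2}\right\rfloor\frac{n^2}{8}+o(n^2).
\end{equation}
This was proved by Dou and Peng \cite{DP} and, as reported in \cite{HH}, independently by Wang. Hei and Hou \cite{HH} and Chen and Li \cite{CL} then found the exact value for large $n$.

Formula \eqref{eq:path} is a triangle analogue of the Erd\H{o}s--Gallai theorem on paths. For edges, the passage from paths to arbitrary trees is the Erd\H{o}s--S\'os conjecture, which was proved in 2026 by GPT-6 Astra; see \cite{AB} and the expositions \cite{RiSc,Wood}.

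\begin{theorem}[Erd\H{o}s--S\'os theorem]\label{thm:ES}
If $T$ is a tree on $k\ge2$ vertices and $G$ is $T$-free, then $e(G)\le\frac{k-2}{2}|V(G)|$.
\end{theorem}

Applied in each neighborhood, Theorem \ref{thm:ES} leads to the bound $\ex(n,K_3,\widehat T)\le\frac{k-2}{12}n^2+o(n^2)$ for every $k$-vertex tree $T$, as it did for paths in \cite{MM}. We show that the right constant is $1/16$. No assumption is made on the size, the degrees or the shape of the tree, and one neighborhood serves for all trees at once.

\begin{theorem}\label{thm:main}
For every $k\ge4$ there is a constant $C_k$ such that every $n$-vertex graph with more than $\frac{k-2}{16}n^2+C_kn$ triangles has a vertex whose neighborhood contains every tree on $k$ vertices.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $T$ be a tree on $k\ge4$ vertices whose smaller color class has $a$ vertices. Then
\[
  \frac{a-1}{8}\,n^2-O(1)\le\ex(n,K_3,\widehat T)\le\frac{k-2}{16}\,n^2+O(n).
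\]
In particular, if the two color classes of $T$ have equal size, then
\[
  \ex(n,K_3,\widehat T)=\frac{k-2}{16}\,n^2+O(n).
\]
\end{corollary}

Corollary \ref{cor:main} does not determine the asymptotics for every tree, and its lower bound is not always the truth. For example, let $T$ be obtained from $P_4$ by attaching two leaves to one end, so that $k=6$ and $a=2$. Adding a perfect matching inside each part of $K_{n/2,n/2}$ gives a $\widehat T$-free graph with $n^2/4$ triangles, which meets the upper bound. For odd $k$ we do not know whether $k-2$ can always be replaced by $k-3$. Our proof allows this for a class of trees that includes the paths (Remark \ref{rem:odd}), so it also gives a new proof of \eqref{eq:path}.

We mention two related results. The number of edges in graphs without the suspension of a balanced tree was studied by Zhu, Wang, Zhang and Zhang \cite{ZWZZ}. If the suspended graph has a cycle, then even the quadratic order of magnitude can fail: Goenka \cite{Go} showed that $\ex(n,K_3,\widehat C_4)\ge n^{2.0002}$ for large $n$.

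The proof of \eqref{eq:path} in \cite{DP} uses the fact that in a connected graph with many edges a long path starts at \emph{every} vertex. This has no analogue for a general rooted tree, as a star rooted at its center shows, and Theorem \ref{thm:ES} gives no control over the position of the root. Our main auxiliary result supplies that control.

In all rooted trees, we fix a linear order on the children of each vertex. Let $P$ be a rooted tree and let $z$ be a non-root vertex with parent $p$. The \emph{stage} $\stage Pz$ is the subtree, rooted at $p$, formed by $p$, the children of $p$ up to and including $z$, and all descendants of these children. Thus $P$ has $e(P)$ stages, and $P$ is one of them if $e(P)\ge1$. A rooted tree \emph{fits at} a vertex $y$ of a graph $L$ if $L$ contains a copy of it with the root at $y$. Let $u_P(y)$ be the number of non-root vertices $z$ of $P$ such that $\stage Pz$ does not fit at $y$.

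\begin{theorem}\label{thm:rooted}
Let $\Delta\ge1$ be an integer, let $L$ be a graph with maximum degree at most $\Delta$, and let $P$ be a rooted tree with $q\le\Delta$ edges. Let $Z$ be the set of vertices of $L$ at which $P$ does not fit. Then
\begin{equation}\label{eq:rooted}
  \sum_{y\in V(L)}u_P(y)+\frac{\Delta-q}{\Delta}\sum_{y\in Z}d_L(y)
  \le\frac q\Delta\sum_{y\in V(L)}\bigl(\Delta-d_L(y)\bigr).
\end{equation}
\end{theorem}

For $q=\Delta$, this implies that $P$ fits at all but at most $\Delta|V(L)|-2e(L)$ vertices. If $Z=V(L)$, then $u_P\ge1$ everywhere and \eqref{eq:rooted} gives $2e(L)\le(q-1)|V(L)|$. Since $\Delta$ may be taken arbitrarily large, Theorem \ref{thm:rooted} contains Theorem \ref{thm:ES}.

From now on we fix $k\ge4$ and write
\[
  \kappa:=\frac{k-2}{2},\qquad r:=\lfloor\kappa\rfloor,\qquad \varepsilon:=k-2-2r\in\{0,1\}.
\]
Constants hidden in $O(\cdot)$ depend only on $k$. From Theorem \ref{thm:rooted} we derive the following inequality, whose prototype for paths is due to Dou and Peng \cite{DP}.

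\begin{theorem}\label{thm:weighted}
Let $T$ be a tree on $k$ vertices and let $F$ be a $T$-free graph. Suppose that $V(F)$ is partitioned into $X$ and $Y$ so that each vertex of $Y$ has at most $r$ neighbors in $X$ and at most $r$ neighbors in $Y$. Then
\[
  e_F(X,Y)+2e_F(Y)\le\kappa|Y|+O(|X|).
\]
\end{theorem}

{\bf Notation:} We consider finite simple graphs. The number of triangles of $G$ is $t(G)$. We write $e_G(Y)$ for the number of edges inside $Y$ and $e_G(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. The neighborhood and the degree of $v$ are $N_G(v)$ and $d_G(v)$, and $d_X(v)$ is the number of neighbors of $v$ in $X$. If $H$ is a set of edges, then $N_H(v)=\{u:uv\in H\}$.

Theorems \ref{thm:rooted} and \ref{thm:weighted} are proved in Sections \ref{sec:rooted} and \ref{sec:weighted}, respectively. In Section \ref{sec:main} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:main}.

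\section{Proof of Theorem \ref{thm:rooted}}\label{sec:rooted}

The known proof of Theorem \ref{thm:ES} orders the vertices of the host graph and asks how early a rooted copy of a tree appears. Its conclusion is an average over all roots, so roots where copies appear very early can hide roots where none appears. We avoid this by encoding the copies in an exterior algebra, where at each root only $\Delta$ objects have to be ordered. A tree with $q$ edges then never appears before step $q$. The use of vectors in general position goes back to Lov\'asz \cite{Lo}, and the passage to leading monomials is familiar from algebraic shifting \cite{Ka}.

We begin with the combinatorial step, which adapts the exchange of blocks in the proof of Theorem \ref{thm:ES} (see \cite{RiSc,Wood}). Given a linear order on a finite set $\Omega$ and $w\in\Omega$, let $\Omega_{<w}$ be the set of elements that precede $w$. A family of subsets of $\Omega$ is \emph{increasing} if it is closed under taking supersets.

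\begin{lemma}\label{lem:order}
Let $N\subseteq\Omega$, let $\cF$ and $\cF'$ be families of subsets of $\Omega$ with $\cF$ increasing, and for $w\in N$ let $\cG_w$ be a family of subsets of $\Omega\setminus\{w\}$. Suppose that $A\cup C\cup\{w\}\in\cF$ whenever $w\in N$, $A\in\cF'$, $C\in\cG_w$ and the sets $A$, $C$, $\{w\}$ are pairwise disjoint. Then, for a uniformly random order on $\Omega$,
\[
  \sum_{w\in N}\Pr(\Omega_{<w}\notin\cF)
  \le\sum_{w\in N}\Pr(\Omega_{<w}\notin\cF')+\sum_{w\in N}\Pr(\Omega_{<w}\notin\cG_w)+\mathbf 1_{\cF\ne\emptyset}.
\]
\end{lemma}

\begin{proof}
We count the pairs $(\pi,w)$, where $\pi$ is an order and $w\in N$, for which $\Omega_{<w}\notin\cF$. The first sum on the right accounts for the pairs with $\Omega_{<w}\notin\cF'$. For each remaining pair, write $\pi$ as a concatenation $A\,C\,w\,D$, where $A$ is the shortest initial segment, possibly empty, whose underlying set belongs to $\cF'$.

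If $C\in\cG_w$, then $\Omega_{<w}\cup\{w\}\in\cF$ while $\Omega_{<w}\notin\cF$. As $\cF$ is increasing, each order has at most one such $w$, and it has none if $\cF$ is empty. These pairs are accounted for by the last term.

If $C\notin\cG_w$, then we replace $\pi$ by the order $C\,w\,A\,D$, in which the set of predecessors of $w$ is not in $\cG_w$. For fixed $w$ this map is injective. Indeed, $C$ is the part before $w$, and $A$ is the shortest initial segment of the part after $w$ that belongs to $\cF'$. Hence the second sum accounts for these pairs.
\end{proof}

We now set up the algebra. Let $L$ have maximum degree at most $\Delta$. Choose vectors $x_v\in\mathbb R^{\Delta+1}$ for $v\in V(L)$ so that any $\Delta+1$ or fewer of them are linearly independent. Let $\Lambda$ be the exterior algebra of $\mathbb R^{\Delta+1}$. All ideals below are generated by homogeneous elements, so they are two-sided and graded.

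For $y\in V(L)$, extend $\{x_w:w\in N_L(y)\}$ to a set $\Omega^y=\{\omega_1,\dots,\omega_\Delta\}$ that forms a basis of $\mathbb R^{\Delta+1}$ together with $x_y$. We identify a neighbor $w$ of $y$ with the element $x_w$ of $\Omega^y$. The quotient $\Lambda_y:=\Lambda/(x_y)$ has a basis of monomials indexed by the subsets of $\Omega^y$. Give $S\subseteq\Omega^y$ the weight $\sum_{\omega_i\in S}2^i$. The \emph{leading set} of a nonzero homogeneous element of $\Lambda_y$ is the set of largest weight whose monomial has a nonzero coefficient. We use two standard facts. The first follows by Gaussian elimination and the second from the additivity of the weight.
\begin{itemize}
\item[(a)] The nonzero elements of an $m$-dimensional space of homogeneous elements of a given degree have exactly $m$ different leading sets.
\item[(b)] If $f$ and $g$ have disjoint leading sets $A$ and $C$, then $f\wedge g$ is nonzero and has leading set $A\cup C$.
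\end{itemize}

For a rooted tree $Q$ with root $\rho$, let $J(Q,y)$ be the ideal of $\Lambda$ generated by $x_y$ and by all products
\begin{equation}\label{eq:generator}
  \bigwedge_{z\in V(Q)\setminus\{\rho\}}x_{\phi(z)},
\end{equation}
where $\phi\colon Q\to L$ is a graph homomorphism with $\phi(\rho)=y$. The order of the factors is irrelevant, and the empty product is $1$. Let $\cF(Q,y)$ be the family of leading sets of the nonzero homogeneous elements in the image of $J(Q,y)$ in $\Lambda_y$. It has the following properties.
\begin{itemize}
\item[(F1)] $\cF(Q,y)$ is increasing, and all its members have size at least $e(Q)$.
\item[(F2)] If $Q$ does not fit at $y$, then $\cF(Q,y)$ is empty.
\item[(F3)] If $Q$ is a single vertex, then $\cF(Q,y)$ consists of all subsets of $\Omega^y$.
\end{itemize}
Here (F1) follows from (b) and from the degree of \eqref{eq:generator}. Property (F2) holds because \eqref{eq:generator} vanishes in $\Lambda_y$ unless $\phi$ is injective, and (F3) is clear.

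For $w\in N_L(y)$, take a uniformly random order on $\Omega^y$ and define
\[
  \beta(Q;y,w):=\Pr\bigl(\Omega^y_{<w}\notin\cF(Q,y)\bigr),
  \qquad
  \beta(Q):=\sum_{y\in V(L)}\sum_{w\in N_L(y)}\beta(Q;y,w).
\]
The size of $\Omega^y_{<w}$ is uniform on $\{0,\dots,\Delta-1\}$, and given its size, this set is a uniformly random subset of $\Omega^y\setminus\{w\}$. So every family $\cG$ of subsets of $\Omega^y$ satisfies
\begin{equation}\label{eq:layers}
  \Pr\bigl(\Omega^y_{<w}\in\cG\bigr)
  =\frac1\Delta\sum_{j=0}^{\Delta-1}\frac{|\{S\in\cG:|S|=j,\ w\notin S\}|}{\binom{\Delta-1}{j}}.
\end{equation}

Suppose that $e(Q)\ge1$. Deleting the edge from the root to its last child splits $Q$ into a tree $Q'$ with the same root and a tree $Q''$ rooted at that child. The stages of $Q$ are the stages of $Q'$, the stages of $Q''$, and $Q$ itself.

\begin{lemma}\label{lem:recursion}
$\beta(Q)\le\beta(Q')+\beta(Q'')+|\{y\in V(L):Q\text{ fits at }y\}|$.
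\end{lemma}

\begin{proof}
Fix $y\in V(L)$. For $w\in N_L(y)$, let $K$ be the image of $J(Q'',w)$ in $\Lambda_{yw}:=\Lambda/(x_y,x_w)$, and let $K_j$ be its part of degree $j$. The algebra $\Lambda_{yw}$ has two monomial bases. The first is inherited from $\Lambda_y$ and is indexed by the subsets of $\Omega^y\setminus\{w\}$. The second is inherited from $\Lambda_w$ and is indexed by the subsets of $\Omega^w\setminus\{y\}$. Each basis comes with its own weights and leading sets, and (a) holds for both. Let $\cG_w$ be the family of leading sets of the nonzero homogeneous elements of $K$ in the first basis.

In the second basis, the projection $\Lambda_w\to\Lambda_{yw}$ simply erases the monomials that contain $y$. Hence each $S\in\cF(Q'',w)$ with $y\notin S$ is, in that basis, the leading set of an element of $K$. Applying (a) in both bases, we get
\[
  |\{C\in\cG_w:|C|=j\}|=\dim K_j\ge|\{S\in\cF(Q'',w):|S|=j,\ y\notin S\}|
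\]
for every $j$. By \eqref{eq:layers}, used at $y$ and at $w$,
\begin{equation}\label{eq:transfer}
  \Pr\bigl(\Omega^y_{<w}\notin\cG_w\bigr)\le\beta(Q'';w,y).
\end{equation}

Next, let $A\in\cF(Q',y)$ and $C\in\cG_w$ be such that $A$, $C$ and $\{w\}$ are pairwise disjoint. Choose homogeneous elements $f\in J(Q',y)$ and $g\in J(Q'',w)$ whose images in $\Lambda_y$ and $\Lambda_{yw}$ have leading sets $A$ and $C$, respectively. A homomorphism of $Q'$ rooted at $y$ and a homomorphism of $Q''$ rooted at $w$ combine into a homomorphism of $Q$ rooted at $y$. Since $x_y\in J(Q,y)$ and $x_w\wedge x_w=0$, it follows that
\[
  f\wedge x_w\wedge g\in J(Q,y).
\]
In $\Lambda_y$, multiplication by $x_w$ kills exactly those monomials of $g$ that contain $w$, so $x_w\wedge g$ has leading set $C\cup\{w\}$. Now (b) shows that $A\cup C\cup\{w\}\in\cF(Q,y)$.

We may therefore apply Lemma \ref{lem:order} with $N=N_L(y)$, $\cF=\cF(Q,y)$ and $\cF'=\cF(Q',y)$. Together with \eqref{eq:transfer} and (F2), it gives
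\[
  \sum_{w\in N_L(y)}\beta(Q;y,w)\le\sum_{w\in N_L(y)}\beta(Q';y,w)+\sum_{w\in N_L(y)}\beta(Q'';w,y)+\mathbf 1_{Q\text{ fits at }y}.
\]
Summing over $y$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rooted}]
By (F3), $\beta$ vanishes on the one-vertex tree. Lemma \ref{lem:recursion} and induction show that $\beta(P)$ is at most the number of pairs consisting of a stage of $P$ and a vertex at which it fits. That is,
\[
  \beta(P)\le\sum_{y\in V(L)}\bigl(q-u_P(y)\bigr).
\]
On the other hand, (F1) gives $\beta(P;y,w)\ge\Pr(|\Omega^y_{<w}|<q)=q/\Delta$, and (F2) gives $\beta(P;y,w)=1$ for $y\in Z$. Hence
\[
  \beta(P)\ge\frac q\Delta\sum_{y\in V(L)}d_L(y)+\frac{\Delta-q}{\Delta}\sum_{y\in Z}d_L(y).
\]
Comparing the two bounds yields \eqref{eq:rooted}.
\end{proof}

\section{Proof of Theorem \ref{thm:weighted}}\label{sec:weighted}

Fix a tree $T$ on $k$ vertices. As with the bouquets in \cite{DP}, we embed $T$ by using a few vertices of $X$ to connect pieces that lie in disjoint regions of $Y$.

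A \emph{hub set} is a nonempty independent set $S\subseteq V(T)$ such that each component of $T-S$ has exactly one vertex with a neighbor in $S$. We take this vertex as the root of the component. For a graph $L$ and $y\in V(L)$, define
\[
  f_L(y):=\min\{|S|-1:S\text{ is a hub set and each component of }T-S\text{ fits at }y\}.
\]
The components are only required to fit one at a time. Either color class of $T$ is an admissible choice of $S$, so $f_L(y)$ is well defined. The next lemma is the heart of this section.

\begin{lemma}\label{lem:hubs}
If $L$ has maximum degree at most $r$, then
\[
  \sum_{y\in V(L)}\bigl(f_L(y)+d_L(y)\bigr)\le\kappa|V(L)|.
\]
\end{lemma}

\begin{proof}
Root $T$ at a centroid $c$, so that the components $B_1,\dots,B_m$ of $T-c$ have orders
\[
  r+1=\lfloor k/2\rfloor\ge s_1\ge\dots\ge s_m.
\]
Note that $m\ge2$. Root each $B_i$ at the neighbor of $c$, and order the children of $c$ as the roots of $B_m,B_{m-1},\dots,B_1$. For $1\le i\le m$, let $T_i:=T-(B_1\cup\dots\cup B_i)$, rooted at $c$, and put
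\[
  \cP_i:=\{B_1,\dots,B_i,T_i\},\qquad U_i(y):=\sum_{P\in\cP_i}u_P(y),\qquad \mu_i:=i-1-\varepsilon.
\]
The members of $\cP_i$ partition $V(T)$ and have $k-1-i=2r-\mu_i$ edges in total.

\begin{claim}\label{clm:parity}
For all $y\in V(L)$ and $1\le i\le m$, we have $2f_L(y)\le U_i(y)+\mu_i+\varepsilon$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:parity}]
For each color class $\Gamma$ of $T$ we build a hub set $S_\Gamma\subseteq\Gamma$, working down from the root. If $c\in\Gamma$, put $c$ in $S_\Gamma$ and declare its children active. Otherwise declare $c$ active.

An active vertex $p$ is processed as follows. Let $P\in\cP_i$ contain $p$, and let $z$ be the last child of $p$ in $P$ for which $\stage Pz$ fits at $y$. The \emph{piece} of $p$ is $\stage Pz$, or the single vertex $p$ if there is no such $z$. Put into $S_\Gamma$ all children of $p$ in $T$ that lie outside this piece, and declare their children active.

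The resulting set $S_\Gamma$ contains $c$ or the root of $B_1$. The components of $T-S_\Gamma$ are the pieces, and the root of a piece is its only vertex with a neighbor in $S_\Gamma$. Thus $S_\Gamma$ is a hub set and $|S_\Gamma|\ge f_L(y)+1$. Each vertex of $S_\Gamma$ is either the root of one of the $i+1$ members of $\cP_i$, or a non-root vertex $z$ of some $P\in\cP_i$ for which $\stage Pz$ does not fit at $y$. The hub sets built from the two color classes are disjoint. Hence $2(f_L(y)+1)\le i+1+U_i(y)$, which is the claim.
\end{proof}

We prove the lemma by induction on $|V(L)|$, the case of no vertices being trivial. Let $y_0$ be a vertex of minimum degree $\delta$ in $L$. By greedy embedding, every rooted tree with at most $\delta$ edges fits at every vertex.

A rooted tree $Q$ with at least $\delta$ edges has at least $\delta$ stages with at most $\delta$ edges. This is clear if $e(Q)=\delta$. If $e(Q)>\delta$, split $Q$ into $Q'$ and $Q''$ as in Section \ref{sec:rooted}. If one of them has at least $\delta$ edges, use induction; otherwise all of their $e(Q)-1\ge\delta$ stages qualify.

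Suppose that $m\ge4$ and $e(B_4)>\delta$. Applying this observation to $B_1,\dots,B_4$, we get $U_m(y_0)\le2r-\mu_m-4\delta$. Claim \ref{clm:parity} then gives $f_L(y_0)+2\delta\le\kappa$. Put $L':=L-y_0$. Since $f_L\le f_{L'}$ on $V(L')$, the induction hypothesis yields
\[
  \sum_{y\in V(L)}\bigl(f_L(y)+d_L(y)\bigr)\le\kappa|V(L')|+f_L(y_0)+2\delta\le\kappa|V(L)|.
\]
We may therefore assume that
\begin{equation}\label{eq:small-branches}
  \text{each }B_i\text{ with }i\ge4\text{ fits at every vertex of }L.
\end{equation}

Let $b:=r-e(B_1)=r+1-s_1\ge0$ and $j:=\min\{m,\,b+1+\varepsilon\}$. Then $0\le\mu_j\le b$. If $j=m$, then $T_j$ is a single vertex, and otherwise
\[
  e(T_j)\le k-1-s_1-(j-1)=r.
\]
So for $j\le i\le m$, every member of $\cP_i$ has at most $r$ edges. For such $i$, let $W_i(y)$ be the sum of $r-e(P)$ over those $P\in\cP_i$ that do not fit at $y$, and set
\[
  \Theta_i(y):=U_i(y)+\frac{d_L(y)}{r}\,W_i(y)+\Bigl(1-\frac{d_L(y)}{r}\Bigr)\mu_i\ge0.
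\]
Apply Theorem \ref{thm:rooted} with $\Delta=r$ to each member of $\cP_i$ and add the inequalities. As these trees have $2r-\mu_i$ edges in total, we obtain
\begin{equation}\label{eq:theta-sum}
  \sum_{y\in V(L)}\Theta_i(y)\le2\sum_{y\in V(L)}\bigl(r-d_L(y)\bigr).
\end{equation}
Since $\kappa=r+\varepsilon/2$, it suffices by \eqref{eq:theta-sum} to find a convex combination $\Theta$ of $\Theta_j,\dots,\Theta_m$ such that
\begin{equation}\label{eq:pointwise}
  2f_L(y)\le\Theta(y)+\varepsilon\qquad\text{for every }y\in V(L).
\end{equation}
If all of $B_1,\dots,B_m$ fit at $y$, then the hub set $\{c\}$ shows that $f_L(y)=0$, and \eqref{eq:pointwise} holds for any $\Theta$. So we only need to check \eqref{eq:pointwise} at a vertex $y$ where some $B_\ell$ does not fit. By \eqref{eq:small-branches}, $\ell\le3$.

\smallskip
\noindent\emph{Case 1: $\mu_j=0$, or each $B_i$ with $i>j$ fits at every vertex.}
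Take $\Theta=\Theta_j$. We have $W_j(y)\ge\mu_j$. This is trivial if $\mu_j=0$, and otherwise $\ell\le j$ and $W_j(y)\ge r-e(B_\ell)\ge b\ge\mu_j$. Hence $\Theta(y)\ge U_j(y)+\mu_j$, and \eqref{eq:pointwise} follows from Claim \ref{clm:parity}.

\smallskip
\noindent\emph{Case 2: $\mu_j\ge1$, and some $B_i$ with $i>j$ fails to fit at some vertex.}
Here $2+\varepsilon\le j<i\le3$. So $\varepsilon=0$, $j=2$ and $i=3\le m$, and the definition of $j$ gives $b=1$. Thus $s_1=r$ and $s_2+s_3\le r+1$. Also $s_2\ge s_3\ge2$, since a single vertex fits everywhere. It follows that
\[
  e(B_2)\le e(B_1)=r-1,\qquad e(B_3)\le r-2,\qquad e(T_2)=r+1-s_2\le r-1.
\]
Take $\Theta=(\Theta_2+\Theta_3)/2$. Let $\iota=0$ if $T_2$ fits at $y$, and $\iota=1$ otherwise. The stages of $T_2$ are those of $T_3$, those of $B_3$, and $T_2$ itself, so $U_3(y)=U_2(y)-\iota$.

If $\ell\le2$, then $B_\ell$ contributes at least $1$ to each of $W_2(y)$ and $W_3(y)$. If $\ell=3$, then it contributes at least $2$ to $W_3(y)$. In addition, $T_2$ contributes at least $\iota$ to $W_2(y)$. Therefore $W_2(y)+W_3(y)\ge2+\iota$. Since also $\mu_2+\mu_3=3\ge2+\iota$, we conclude that
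\[
  \Theta(y)\ge U_2(y)-\frac\iota2+\frac{2+\iota}{2}=U_2(y)+\mu_2.
\]
Again \eqref{eq:pointwise} follows from Claim \ref{clm:parity}.
\end{proof}

We next show that in a $T$-free graph, few vertices have enough neighbors in $X$ to accommodate a hub set.

\begin{lemma}\label{lem:embedding}
Let $F$ be a $T$-free graph whose vertex set is partitioned into $X$ and $Y$, and let $L=F[Y]$.
\begin{itemize}
\item[\rm(i)] At most $k|X|$ vertices $y\in Y$ satisfy $d_X(y)>r$.
\item[\rm(ii)] If $L$ has maximum degree at most $r$, then $O(|X|)$ vertices $y\in Y$ satisfy $d_X(y)>f_L(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Both parts rest on the following claim.

\begin{claim}\label{clm:greedy}
Let $S$ be a hub set and let $Y'\subseteq Y$. Suppose that there are pairwise disjoint sets $D_y\subseteq Y$, $y\in Y'$, such that for each $y\in Y'$ we have $y\in D_y$ and $d_X(y)\ge|S|$, and each component of $T-S$ fits at $y$ in $F[D_y]$. Then $|Y'|\le k|X|$.
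\end{claim}

\begin{proof}[Proof of Claim \ref{clm:greedy}]
Suppose that $|Y'|>k|X|$. As long as some remaining vertex of $X$ has fewer than $k$ remaining neighbors in $Y'$, delete it together with these neighbors. This ends with sets $X''\subseteq X$ and $\emptyset\ne Y''\subseteq Y'$. Each vertex of $X''$ has at least $k$ neighbors in $Y''$. Each vertex of $Y''$ has kept all its neighbors in $X$, so it has at least $|S|$ neighbors in $X''$.

The set $S$ and the roots of the components of $T-S$ are the two color classes of a subtree of $T$. The degree conditions allow us to embed this subtree greedily, with $S$ in $X''$ and the roots in $Y''$. Whenever a root is mapped to $y$, embed its component in $F[D_y]$. This produces a copy of $T$ in $F$, a contradiction.
\end{proof}

For (i), let $S$ be a smaller color class of $T$. Then $|S|\le r+1$, and Claim \ref{clm:greedy} applies with $D_y=\{y\}$.

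For (ii), sort the vertices $y$ with $d_X(y)>f_L(y)$ into at most $2^k$ groups according to a hub set $S$ attaining $f_L(y)$. A ball of radius $2k$ in $L$ has at most $(r+1)^{2k}$ vertices. So each group has a subset $Y'$, containing at least a $(r+1)^{-2k}$ fraction of it, whose vertices are pairwise at distance more than $2k$ in $L$. Apply Claim \ref{clm:greedy} with $D_y$ the ball of radius $k$ around $y$ in $L$. It follows that the groups have at most $2^k(r+1)^{2k}k|X|$ vertices altogether.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Let $L=F[Y]$. By Lemma \ref{lem:embedding}(ii), all but $O(|X|)$ vertices $y\in Y$ satisfy $d_X(y)\le f_L(y)$, and the others satisfy $d_X(y)\le r$. Lemma \ref{lem:hubs} now gives
\begin{align*}
  e_F(X,Y)+2e_F(Y)&=\sum_{y\in Y}\bigl(d_X(y)+d_L(y)\bigr)\\
  &\le\sum_{y\in Y}\bigl(f_L(y)+d_L(y)\bigr)+O(|X|)\le\kappa|Y|+O(|X|).\qedhere
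\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Call a graph $G$ \emph{admissible} if for every vertex $v$ there is a tree on $k$ vertices, possibly depending on $v$, that is not contained in $G[N_G(v)]$. We have to show that an admissible graph of order $n$ has at most $\kappa n^2/8+O(n)$ triangles. We use the triangle removal lemma in the following form.

\begin{lemma}[Ruzsa--Szemer\'edi \cite{RS}]\label{lem:removal}
For every $\gamma>0$ there is $\gamma'>0$ such that every $n$-vertex graph with at most $\gamma'n^3$ triangles can be made triangle-free by deleting at most $\gamma n^2$ edges.
\end{lemma}

The next lemma follows the scheme of Dou and Peng \cite{DP}, with the direct double count used in \cite{CL,HH}. We need an error term that is linear in the number of deleted edges.

\begin{lemma}\label{lem:linear}
Let $G$ be admissible, and let $E(G)$ be partitioned into $H$ and $R$, where $H$ contains no triangle. Then
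\[
  t(G)\le\frac\kappa2|H|+O(|R|).
\]
\end{lemma}

\begin{proof}
For $v\in V(G)$ put $X_v:=N_R(v)$ and $Y_v:=N_H(v)$, so that $\sum_v|X_v|=2|R|$. By Theorem \ref{thm:ES}, at most $\sum_ve_G(X_v)\le2\kappa|R|$ triangles have two or more edges in $R$. Every other triangle has exactly one edge in $R$; call these triangles \emph{regular}.

For $vy\in H$, let $h(v,y):=|X_v\cap Y_y|$. The edge $vy$ lies in exactly $h(v,y)+h(y,v)$ regular triangles. Call it \emph{bad} if one of these two numbers exceeds $r$. Let $Y_v^+:=\{y\in Y_v:h(v,y)>r\}$. Lemma \ref{lem:embedding}(i), applied to $G[N_G(v)]$, gives $|Y_v^+|\le k|X_v|$. By Theorem \ref{thm:ES},
\[
  \sum_{y\in Y_v^+}h(v,y)\le e_G(X_v,Y_v^+)\le\kappa(k+1)|X_v|.
\]
A bad edge $vy$ lies in at most $2\max\{h(v,y),h(y,v)\}$ regular triangles. So the number of regular triangles with a bad edge is at most
\[
  2\sum_{v\in V(G)}\sum_{y\in Y_v^+}h(v,y)\le4\kappa(k+1)|R|.
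\]

Let $H'$ be the set of edges of $H$ that are not bad, and let $t'$ count the triangles with two edges in $H'$ and one in $R$. For $v\in V(G)$, put $Y_v':=N_{H'}(v)$. Let $F_v$ be the graph on $X_v\cup Y_v'$ formed by the edges of $H'$ between $X_v$ and $Y_v'$ and the edges of $R$ inside $Y_v'$. It is a subgraph of $G[N_G(v)]$. In $F_v$, a vertex $y\in Y_v'$ has at most $h(v,y)\le r$ neighbors in $X_v$ and at most $h(y,v)\le r$ neighbors in $Y_v'$. Theorem \ref{thm:weighted} yields
\[
  e_{F_v}(X_v,Y_v')+2e_{F_v}(Y_v')\le\kappa|Y_v'|+O(|X_v|).
\]
Now sum over $v$. A triangle counted by $t'$ contributes $1$ to the left side at each end of its edge in $R$, and $2$ at its third vertex. Thus $4t'\le2\kappa|H'|+O(|R|)$, and the lemma follows.
\end{proof}

Lemmas \ref{lem:removal} and \ref{lem:linear}, together with Mantel's theorem, already give the bound $\kappa n^2/8+o(n^2)$. A second application of Lemma \ref{lem:linear}, to a maximum cut, reduces the error term to $O(n)$.

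\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the theorem fails. Then for every $C\ge\kappa$ there is an admissible graph $G$, of some order $n$, with
\begin{equation}\label{eq:counterexample}
  t(G)>\frac{\kappa n^2}{8}+Cn.
\end{equation}
Choose one with $n$ as small as possible. Then $n\to\infty$ as $C\to\infty$, and $o(\cdot)$ refers to this limit. By minimality, each vertex lies in more than $\kappa(2n-1)/8+C\ge\kappa n/4$ triangles. By Theorem \ref{thm:ES}, a vertex $v$ lies in at most $\kappa\,d_G(v)$ triangles. In particular,
\begin{equation}\label{eq:min-degree}
  d_G(v)\ge n/6\quad\text{for every }v\in V(G),\qquad\text{and}\qquad t(G)=O(n^2).
\end{equation}

Let $(V_1,V_2)$ be a maximum cut of $G$. Let $H$ be the set of crossing edges, and put $R:=E(G)\setminus H$ and $M:=n^2/4-|H|\ge0$.

\begin{claim}\label{clm:cut}
$M=o(n^2)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:cut}]
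By Lemma \ref{lem:removal}, deleting $o(n^2)$ edges from $G$ leaves a triangle-free graph $G_0$. Lemma \ref{lem:linear} and \eqref{eq:counterexample} give $e(G_0)\ge n^2/4-o(n^2)$. We now use F\"uredi's stability argument \cite{Fu}. Let $A$ be a largest neighborhood in $G_0$ and let $B$ be its complement. Since $A$ is independent in $G_0$,
\[
  e(G_0)+e_{G_0}(B)=\sum_{v\in B}d_{G_0}(v)\le|A||B|\le n^2/4.
\]
Hence $|H|\ge e_{G_0}(A,B)=e(G_0)-e_{G_0}(B)\ge2e(G_0)-n^2/4\ge n^2/4-o(n^2)$.
\end{proof}

\begin{claim}\label{clm:inside}
$|R|\le rn+o(1)\cdot M$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:inside}]
Let $\eta:=1/(24(r+1))$, and let $D$ be the set of vertices with more than $\eta n$ non-neighbors on the opposite side of the cut. At most $M$ crossing pairs are non-edges, so $|D|\le2M/(\eta n)$. By \eqref{eq:min-degree} and the maximality of the cut, every vertex has at least $n/12$ neighbors on the opposite side.

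Suppose that a vertex $v\in V_i$ has $r+1$ neighbors in $V_i\setminus D$. These vertices and $v$ have at least $n/12-(r+1)\eta n=n/24\ge k$ common neighbors on the opposite side. So $G[N_G(v)]$ contains $K_{r+1,k}$, which contains every tree on $k$ vertices. This is impossible, as $G$ is admissible. Therefore $|R|\le rn+|D|^2$, and $|D|^2\le4M^2/(\eta n)^2=o(1)\cdot M$ by Claim \ref{clm:cut}.
\end{proof}

By Lemma \ref{lem:linear} and Claim \ref{clm:inside}, there is a constant $C'$ depending only on $k$ such that, for all large $C$,
\[
  t(G)\le\frac\kappa2\Bigl(\frac{n^2}{4}-M\Bigr)+C'\bigl(rn+o(1)\cdot M\bigr)\le\frac{\kappa n^2}{8}+C'rn.
\]
This contradicts \eqref{eq:counterexample} once $C>C'r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The upper bound follows from Theorem \ref{thm:main}. For the lower bound we may assume $a\ge2$, and we use a construction of the type given in \cite{MM} for paths. Take a complete bipartite graph of order $n$ with parts $A$ and $B$, where $|A|=n/2+O(1)$ is divisible by $2(a-1)$. Cover $A$ by disjoint copies of $K_{a-1,a-1}$. The resulting graph has
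\[
  \frac{a-1}{2}|A||B|=\frac{a-1}{8}n^2-O(1)
\]
triangles. The neighborhood of a vertex of $A$ induces $K_{a-1,|B|}$, which is $T$-free because both color classes of $T$ have at least $a$ vertices. The neighborhood of a vertex of $B$ induces a graph whose components have $2a-2<k$ vertices. So the graph is $\widehat T$-free.
\end{proof}

\begin{remark}\label{rem:odd}
Let $k=2r+3$, and suppose that $T$ is obtained by joining a vertex $c$ to the roots of two copies $B_1,B_2$ of the same rooted tree. The path $P_k$ is an example. Order the children in the two copies in the same way. Claim \ref{clm:parity} with $i=2$ gives $2f_L\le2u_{B_1}+1$, so $f_L\le u_{B_1}$ by integrality. Theorem \ref{thm:rooted} with $q=\Delta=r$ then shows that Lemma \ref{lem:hubs}, and hence Theorem \ref{thm:weighted}, holds for $T$ with $r$ in place of $\kappa$. For $\widehat T$-free graphs, the same replacement can be made in the main term of Lemma \ref{lem:linear} and in \eqref{eq:counterexample}; note that \eqref{eq:min-degree} remains valid because $r/(4\kappa)\ge1/6$. Thus $\ex(n,K_3,\widehat T)\le rn^2/8+O(n)$ for these trees. Together with Corollary \ref{cor:main}, this recovers \eqref{eq:path} for every $k\ge4$.
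\end{remark}

\end{document}
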